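\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cm}{\mathcal{C}^{\mathrm{mes}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\Beck}{\mathrm{Beck}}
\newcommand{\dv}{\mathrm{div}}

\title{A separation proof of Beckmann duality\\ for multi-item multi-bidder auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{KSTZ} that the optimal revenue of a Bayesian auction with several items and several i.i.d.\ additive bidders equals the value of a Beckmann transportation problem. The equality and the existence of an optimal auction come from one application of the Hahn--Banach theorem, in a topology that makes the separating vector field a polynomial. A measure-valued dual solution is then obtained as a weak limit. The density of types is only assumed to be positive, and no characterization of feasible interim mechanisms is used.
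\end{abstract}

\section{Introduction}

Revenue maximization is well understood when there is one item to sell \citep{Myerson}. With several items, explicit solutions are rare, and the main general tool is duality, which bounds the revenue and certifies optimality. For one bidder with continuously distributed values, \citet{DDT} found a dual transportation problem, and \citet{KM} gave a short proof that it has no gap. For several bidders, \citet{KSTZ} found a dual based on the transportation model of \citet{Beckmann}. Their proof is long, because the feasibility constraint is non-local and the dual variable has to be a smooth vector field.

The contribution of this paper is a short proof of their two duality theorems, under the same assumptions. Theorems~\ref{th_inf} and~\ref{th_min} below are their Theorems~1 and~2. The statements are theirs, and only the proof is new.

Beckmann's problem asks for the cheapest flow $c$ that carries a commodity from its producers to its consumers. In an auction, locations are types, and $c_i(x)$ serves as the virtual value of item $i$ for type $x$. Once the transportation cost is chosen optimally, the dual problem becomes
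\[
\inf_{c}\ \sum_i \E\Big[\max_b c_i(\chi_b)\Big],
\]
where $\chi_b$ is the type of bidder $b$. The infimum is over smooth non-negative fields whose virtual surplus bounds the revenue of every one-bidder mechanism.

\paragraph{The argument.}
Incentive constraints define a convex cone of interim allocations paired with revenues. Feasibility defines a compact convex set of interim allocations. If no auction reaches a given revenue, the two sets can be separated, and the separating functional is a field of virtual values.

The main point is the choice of topology. We regard two allocations as close when finitely many of their moments are close. Every continuous linear functional is then given by a polynomial field, so nothing has to be smoothed afterwards. In exchange, we must control the closure of the cone in this weak topology. That takes only a few lines, because the limit points that matter are bounded allocations.

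\paragraph{Comparison with the original proof.}
\citet{KSTZ} first reduce the auction to a problem with a majorization constraint, using the theorem of \citet{HR}. They apply a minimax theorem once to this constraint and once more to produce the field. Between and after these steps they need an a priori estimate for a monopolist with production costs, successive approximations of the costs and of the field, and the theorems of Helly and Koml\'os. We use none of these. The field is found first, and the cost functions are computed from it by a formula.

\subsection*{Related literature}

Several ingredients come from earlier work. Describing a mechanism by a convex utility function is standard \citep{RC}. Compactness and separation arguments for interim allocations go back to \citet{Border}, and maximal virtual welfare appears as the support function of this set in \citet{GK} and, algorithmically, in \citet{CDW12}. For finitely many types, \citet{CDW16} show by linear programming that optimal revenue is a minimum of virtual welfare. From \citet{KSTZ} we take the treatment of singular components in weak duality, the use of almost-everywhere convergence of gradients, and the idea of obtaining the dual solution as a weak limit. They also optimize the cost functions by rearrangement, for one item and for the field $c(x)=x$. Proposition~\ref{pr_cost} does this for any field.

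Duals in terms of vector fields for a single buyer are studied by \citet{BK}, \citet{MZ}, and \citet{Zhong}. The last paper allows arbitrary distributions and obtains a measure-valued flow. \citet{Kolesnikov} surveys the multi-bidder theorems and adds duality results for unreduced mechanisms. We know of no proof of Theorems~\ref{th_inf} and~\ref{th_min} for several bidders other than the original one.

\section{Model}

There are $B\ge1$ bidders and $I\ge1$ divisible items, with one unit of each. A type is a vector of values in $X=[0,1]^I$. A bidder of type $x$ who gets a bundle $p$ and pays $t$ has utility $\langle p,x\rangle-t$. The types $\chi_1,\dots,\chi_B$ are independent with common law $\dd\mu=\rho\dd x$. The density $\rho$ is positive on $X$, and no regularity is assumed.

A mechanism $(P,T)$ is a Borel map assigning bundles $P_b\in\R_+^I$ and payments $T_b\in\R$ to each profile $(x^1,\dots,x^B)\in X^B$. It is \emph{feasible} if $\sum_bP_{b,i}\le1$ for every item $i$ at every profile. The interim quantities $\overline P_b(x)$ and $\overline T_b(x)$ are obtained by setting $x^b=x$ and integrating out the other types. Payments are assumed integrable, so that these quantities and the expected revenue are defined. Bayesian incentive compatibility and individual rationality require that
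\begin{equation}\label{eq_IC}
\langle\overline P_b(x),x\rangle-\overline T_b(x)\ \ge\ \max\big\{0,\ \langle\overline P_b(y),x\rangle-\overline T_b(y)\big\}
\quad\text{for all $b$ and all $x,y\in X$.}
\end{equation}
We call a feasible mechanism satisfying \eqref{eq_IC} an \emph{auction}.

\medskip
\noindent\textbf{Auctioneer's problem:} \emph{maximize $\sum_b\int_X\overline T_b\dd\mu$ over all auctions.}

\medskip
\noindent The supremum is denoted by $\rev$.

\section{Utility functions and interim allocations}\label{sec_sets}

This section describes the two sets to be separated. Both propositions are proved in Appendix~\ref{app_sets}.

\subsection{Incentives}

Let $\U$ be the convex cone of Lipschitz convex non-decreasing functions $u\colon X\to\R$ with $u(0)=0$. A bidder with interim utility $u$ receives $\nabla u(x)$ and pays $\langle\nabla u(x),x\rangle-u(x)$. Her expected payment is the linear functional
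\[
R(u)=\int_X\big(\langle\nabla u(x),x\rangle-u(x)\big)\dd\mu(x).
\]
The following closedness property assumes no common Lipschitz bound.

\begin{proposition}\label{pr_closed}
Let $u_n\in\U$, and let $q\colon X\to[0,1]^I$ be measurable. Suppose that
\begin{equation}\label{eq_moments}
\int_X f\,\partial_iu_n\dd\mu\ \longrightarrow\ \int_X f\,q_i\dd\mu
\quad\text{for every $i$ and every polynomial $f$.}
\end{equation}
Then some $u\in\U$ satisfies $\nabla u=q$ almost everywhere and $R(u)\ge\limsup_nR(u_n)$.
\end{proposition}

\subsection{Feasibility}

Let $Q\subset L^2(\mu;\R^I)$ be the set of $q$ for which some feasible allocation rule $P$ has $\overline P_1=\dots=\overline P_B=q$ almost everywhere. For an integrable field $c\colon X\to\R_+^I$, define the \emph{virtual welfare}
\[
W(c)=\sum_i\E\Big[\max_bc_i(\chi_b)\Big].
\]
Positive parts $c^+$, absolute values $|c|$, and inequalities between fields are taken componentwise.

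\begin{proposition}\label{pr_Q}
\leavevmode
\begin{itemize}
\item[(a)] The set $Q$ is convex and weakly compact, contains $0$, and consists of maps into $[0,1]^I$.
\item[(b)] For every continuous $c\colon X\to\R^I$, some $q\in Q$ satisfies $B\int_X\langle c,q\rangle\dd\mu=W(c^+)$.
\item[(c)] If $u\in\U$ and $\nabla u\in Q$, then some auction has revenue $B\,R(u)$.
\end{itemize}
\end{proposition}

\section{Duality}\label{sec_duality}

We recall the dual problem of \citet{KSTZ}. The weighted divergence of a field $c$ and the transform measure $m$ are defined by their action on smooth functions $u$:
\[
\int_Xu\dd\big(\dv_\rho[c]\big)=-\int_X\langle\nabla u,c\rangle\dd\mu,
\qquad
\int_Xu\dd m=R(u)+u(0).
\]
We write $\pi\succeq m$ if $\int u\dd\pi\ge\int u\dd m$ for all convex non-decreasing $u$.\footnote{If $\rho$ is Lipschitz, or of bounded variation, then $m$ and $\dv_\rho[c]$ are signed measures for $c\in C^1$, and it is enough to test smooth $u$ (Appendix~\ref{app_basics}). For a general density they need not be measures, and $m$ and $\pi$ are read as linear functionals on smooth $u$. The original proof does the same in effect, since it works with the inequality \eqref{eq_adm}.}

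\medskip
\noindent\textbf{Beckmann's problem.} \emph{Given an imbalance $\pi$ and a convex cost $\Phi$, find
\[
\Beck_\rho(\pi,\Phi)=\inf\Big\{\int_X\Phi(c)\dd\mu\ :\ c\in C^1(X;\R^I),\ \ \dv_\rho[c]+\pi=0\Big\},
\]
where the infimum of the empty set is $+\infty$.}

\medskip
Let $\F$ be the set of convex non-decreasing functions $\varphi\colon\R_+\to\R_+\cup\{+\infty\}$ with $\varphi(0)=0$, and put $\varphi^*(t)=\sup_{p\ge0}\big(pt-\varphi(p)\big)$. Functions $\varphi_1,\dots,\varphi_I\in\F$ define the cost $\Phi(c)=\sum_i\varphi_i^*(|c_i|)$.

\begin{theorem}\label{th_inf}
For any $B\ge1$, any $I\ge1$, and any positive density $\rho$, an optimal auction exists, and
\begin{equation}\label{eq_main}
\rev=B\cdot\inf_{\varphi_i\in\F,\ \pi\succeq m}\left[\Beck_\rho(\pi,\Phi)+\sum_i\int_0^1\varphi_i\big(z^{B-1}\big)\dd z\right].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app_dual}. It also shows that non-negative polynomial fields suffice in \eqref{eq_main}.

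We begin by removing $\pi$ and $\varphi_i$ from the problem. Call a field $c$ \emph{admissible} if
\begin{equation}\label{eq_adm}
R(u)\le\int_X\langle\nabla u,c\rangle\dd\mu\quad\text{for all smooth }u\in\U.
\end{equation}
Both $m$ and $\dv_\rho[c]$ vanish on constants, so \eqref{eq_adm} says exactly that $\pi=-\dv_\rho[c]$ satisfies $\pi\succeq m$. The field $c(x)=x$ is admissible because $u\ge0$. Any field lying above an admissible one is admissible because $\nabla u\ge0$. The functions $\varphi_i$ are removed by the next identity, also proved in Appendix~\ref{app_dual}.

\begin{proposition}\label{pr_cost}
For every non-negative $f\in L^1(\mu)$,
\[
B\cdot\min_{\varphi\in\F}\left[\int_X\varphi^*(f)\dd\mu+\int_0^1\varphi\big(z^{B-1}\big)\dd z\right]=\E\Big[\max_bf(\chi_b)\Big].
\]
The minimum is attained by a lower semicontinuous $\varphi$ that is infinite on $(1,\infty)$.
\end{proposition}

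The identity is the accounting of a second-price auction with values $f(\chi_b)$. For the minimizer, $\varphi^*(t)$ is the expected utility of a bidder with value $t$, and $\varphi(p)$ is the expected payment for winning with probability $p$. Utilities and payments add up to welfare.

Consequently,
\begin{equation}\label{eq_reduced}
\text{the right-hand side of \eqref{eq_main} equals }\ \inf\big\{W(|c|):\ c\in C^1(X;\R^I)\text{ is admissible}\big\}.
\end{equation}

\subsection{Weak duality and complementary slackness}

We prove weak duality for vector measures, so that it serves both theorems. Let $\Cm$ consist of the tuples $\varsigma=(\varsigma_1,\dots,\varsigma_I)$ of finite non-negative measures on $X$ such that
\begin{equation}\label{eq_adm_mes}
R(u)\le\sum_i\int_X\partial_iu\dd\varsigma_i\quad\text{for all smooth }u\in\U.
\end{equation}
Write $\varsigma_i=c_i\,\mu+\varsigma_i^{\sing}$ for the Lebesgue decomposition, and extend virtual welfare by
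\[
W(\varsigma)=W(c)+B\sum_i\varsigma_i^{\sing}(X).
\]

\begin{proposition}\label{pr_weak}
We have $\rev\le W(\varsigma)$ for every $\varsigma\in\Cm$.
\end{proposition}

\begin{proof}
Fix an auction and a bidder $b$, and set
\[
u(y)=\sup_{x\in X}\big(\langle\overline P_b(x),y\rangle-\overline T_b(x)\big),\qquad y\in\R^I.
\]
By \eqref{eq_IC}, the supremum is attained at $x=y$ when $y\in X$, and $u(0)\ge0$. All slopes $\overline P_b(x)$ lie in $[0,1]^I$, so $u$ is finite, convex, non-decreasing, and Lipschitz. Since $\overline P_b(x)$ is a subgradient at $x$, we have $\nabla u=\overline P_b$ almost everywhere on $X$, and $\int\overline T_b\dd\mu=R(u)$.

The mollifications $u_\varepsilon$ of $u$ are smooth and convex, with $0\le\partial_iu_\varepsilon\le1$. They converge to $u$ uniformly, and their gradients converge to $\nabla u$ almost everywhere. Applying \eqref{eq_adm_mes} to $u_\varepsilon-u_\varepsilon(0)$ gives
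\[
R(u_\varepsilon)+u_\varepsilon(0)\le\sum_i\varsigma_i^{\sing}(X)+\int_X\langle\nabla u_\varepsilon,c\rangle\dd\mu.
\]
By dominated convergence and $u(0)\ge0$,
\begin{equation}\label{eq_one_bidder}
R(u)\le\sum_i\varsigma_i^{\sing}(X)+\int_X\langle\nabla u,c\rangle\dd\mu.
\end{equation}
Summing over bidders, we bound the revenue by
\[
B\sum_i\varsigma_i^{\sing}(X)+\sum_i\E\Big[\sum_bc_i(\chi_b)P_{b,i}\Big].
\]
Feasibility gives $\sum_bc_i(\chi_b)P_{b,i}\le\max_bc_i(\chi_b)$, and the claim follows.
\end{proof}

If the revenue of an auction equals $W(\varsigma)$, the last inequality must be an equality almost surely. Such an auction therefore gives each item to bidders with the highest virtual value whenever this value is positive.

\subsection{Existence}

The dual optimum is attained once singular components are allowed.

\begin{theorem}[Extended dual]\label{th_min}
Under the assumptions of Theorem~\ref{th_inf},
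\[
\rev=B\cdot\min_{\varphi_i\in\F,\ \varsigma\in\Cm}\ \sum_i\left(\varsigma_i^{\sing}(X)+\int_X\varphi_i^*(c_i)\dd\mu+\int_0^1\varphi_i\big(z^{B-1}\big)\dd z\right),
\]
and the minimum is attained.
\end{theorem}

By Proposition~\ref{pr_cost}, the theorem says that $\rev=\min_{\varsigma\in\Cm}W(\varsigma)$. In Appendix~\ref{app_dual} we take a weak limit of minimizing fields and check that $W$ does not increase. The idea is to treat a singular component as an infinite bid placed on a null set. Such a bid always wins, which explains the term $B\,\varsigma_i^{\sing}(X)$.

\appendix

\section{Convex analysis basics}\label{app_basics}

Besides basic measure theory and the Weierstrass approximation theorem, we use three textbook facts.

\begin{itemize}
\item[(A1)] A finite convex function on an open convex set is differentiable almost everywhere. A pointwise bounded sequence of such functions has a subsequence converging locally uniformly to a convex function. Along this subsequence, the gradients are uniformly bounded on compact sets and converge almost everywhere to the gradient of the limit \citep[Theorems 10.6, 10.9, 24.5, 25.5]{Rockafellar}.

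\item[(A2)] Give a real vector space the weak topology generated by a vector space of linear functionals that separates points. Then a compact convex set and a disjoint closed convex set are strictly separated by one of these functionals \citep[Theorems 3.4, 3.10]{Rudin}.

\item[(A3)] A correspondence from $X$ to $[0,1]^I$ with non-empty values and closed graph has a Borel selection \citep[Chapter 18]{AB}.
\end{itemize}

We also justify the remark that smooth test functions suffice for $\pi\succeq m$ when $\pi$ and $m$ are measures. Let $u\colon X\to\R$ be convex and non-decreasing. If $u$ is continuous, it is the uniform limit of the smooth convex non-decreasing functions $\int u((1-\varepsilon)x+\varepsilon y)k(y)\dd y$, where $k$ is a smooth probability density with compact support in $(0,1)^I$. In general, let $u_n\ge u$ be the lower convex envelope of the values of $u$ on the grid $\{0,\frac1n,\dots,1\}^I$. It is continuous. It is non-decreasing, since setting a coordinate to zero preserves the grid and does not raise $u$. Finally, $u_n\to u$ boundedly at every point, since $u$ is continuous on the relative interior of each face of $X$.

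\section{Proofs of Propositions~\ref{pr_closed} and~\ref{pr_Q}}\label{app_sets}

\begin{proof}[Proof of Proposition~\ref{pr_closed}]
Pass to a subsequence along which $R(u_n)$ tends to its upper limit. Taking $f=1$ in \eqref{eq_moments} shows that the non-negative functions $\partial_iu_n$ are bounded in $L^1(\mu)$. By the Weierstrass theorem, \eqref{eq_moments} then holds for every continuous $f$.

Convexity and $u_n(0)=0$ give $0\le u_n(x)\le\langle\nabla u_n(x),x\rangle$ almost everywhere, so $\int u_n\dd\mu\le C$ for some constant $C$. By monotonicity,
\[
0\le u_n(x)\le\frac{C}{\mu(\{y\in X:\ y\ge x\})}<\infty\qquad\text{for }x\in(0,1)^I.
\]
By (A1), a further subsequence converges on $(0,1)^I$ to a convex function $v\ge0$, and its gradients converge to $\nabla v$ almost everywhere and locally boundedly. For continuous $f$ with compact support in $(0,1)^I$, dominated convergence and \eqref{eq_moments} yield $\int f\,\partial_iv\dd\mu=\int fq_i\dd\mu$. Hence $\nabla v=q$ almost everywhere. In particular, $v$ is non-decreasing and Lipschitz, and so it extends to $X$.

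Now use \eqref{eq_moments} with $f(x)=x_i$, together with Fatou's lemma:
\[
\limsup_nR(u_n)=\int_X\langle q(x),x\rangle\dd\mu-\liminf_n\int_Xu_n\dd\mu\ \le\ R(v).
\]
The function $u=v-v(0)$ lies in $\U$, and $R(u)=R(v)+v(0)\ge R(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr_Q}]
(a) The conditions $P\ge0$, $\sum_bP_{b,i}\le1$, and $\overline P_1=\dots=\overline P_B$, imposed almost everywhere, define a bounded closed convex subset of $L^2(\mu^{\otimes B};\R^{B\times I})$. This subset is weakly compact. Each of its elements becomes feasible at every profile after being set to zero on a null set. Thus $Q$ is its image under the bounded linear map $P\mapsto\overline P_1$, and (a) follows.

(b) Divide item $i$ equally among the bidders with the highest $c_i(x^b)$ if this number is positive, and withhold the item otherwise. The rule is symmetric, so all bidders have the same interim allocation $q$. Moreover,
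\[
B\int_X\langle c,q\rangle\dd\mu=\sum_i\E\Big[\sum_bc_i(\chi_b)P_{b,i}\Big]=W(c^+).
\]

(c) We only need to repair a null set, because \eqref{eq_IC} is required of every type. Let $S(x)$ be the set of $p\in[0,1]^I$ such that $u(y)\ge u(x)+\langle p,y-x\rangle$ for all $y\in X$. The graph of $S$ is closed, and $S(x)=\{\nabla u(x)\}$ for almost all $x$. By compactness, $S(x)$ is non-empty for every $x$. Let $p(x)$ be a Borel selection, which exists by (A3).

Since $\nabla u\in Q$, there are a feasible rule $P$ and a Borel null set $N$ such that $\overline P_b=p$ outside $N$ for all $b$. Modify $P$ as follows. If $x^b$ is the only type of the profile that lies in $N$, give $p(x^b)$ to bidder $b$ and nothing to the others. If several types lie in $N$, allocate nothing. The rule remains feasible. The rivals of any bidder avoid $N$ almost surely, so now $\overline P_b=p$ everywhere.

Charge $T_b=\langle p(x^b),x^b\rangle-u(x^b)$. Then \eqref{eq_IC} follows from the definition of $S$ and from $u\ge0$, and the revenue is $B\,R(u)$.
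\end{proof}

\section{Duality and proofs}\label{app_dual}

\subsection{The cost functions}

\begin{proof}[Proof of Proposition~\ref{pr_cost}]
Let $F$ be the distribution function of $f(\chi_1)$, and let $g(z)=\inf\{t\ge0:F(t)\ge z\}$ be its quantile function on $(0,1)$. The maximum of $B$ independent uniform variables has density $Bz^{B-1}$, so
\[
\E\Big[\max_bf(\chi_b)\Big]=B\int_0^1z^{B-1}g(z)\dd z,
\qquad
\int_X\varphi^*(f)\dd\mu=\int_0^1\varphi^*(g(z))\dd z.
\]
For every $\varphi\in\F$, the definition of $\varphi^*$ gives
\begin{equation}\label{eq_Fenchel}
\varphi^*(g(z))+\varphi\big(z^{B-1}\big)\ge z^{B-1}g(z).
\end{equation}
It remains to find $\varphi$ for which \eqref{eq_Fenchel} is an equality. With the convention $0^0=1$, put
\[
\psi(t)=\int_0^tF(s)^{B-1}\dd s,\qquad\varphi(p)=\sup_{t\ge0}\big(pt-\psi(t)\big).
\]
Then $\varphi\in\F$, $\varphi$ is lower semicontinuous, and $\varphi^*\le\psi$ on $\R_+$. Since $\psi(t)\le t$, we have $\varphi=+\infty$ on $(1,\infty)$.

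Observe that $F(s)<z$ for $s<g(z)$ and $F(s)\ge z$ for $s\ge g(z)$. Hence the supremum defining $\varphi(z^{B-1})$ is attained at $t=g(z)$, and
\[
\varphi^*(g(z))+\varphi\big(z^{B-1}\big)\le\psi(g(z))+\varphi\big(z^{B-1}\big)=z^{B-1}g(z).\qedhere
\]
\end{proof}

\subsection{Strong duality}

\begin{proof}[Proof of Theorem~\ref{th_inf}]
Define
\[
D=\frac1B\inf\big\{W(c):\ c\text{ is an admissible polynomial field, non-negative on }X\big\}.
\]
The field $c(x)=x$ shows that $0\le D<\infty$. If $c\in C^1$ is admissible, then $|c|\,\mu\in\Cm$. Proposition~\ref{pr_weak} and \eqref{eq_reduced} therefore give
\[
\rev\ \le\ \text{right-hand side of \eqref{eq_main}}\ \le\ BD.
\]
It suffices to construct an auction with revenue at least $BD$.

Give $L^2(\mu;\R^I)\times\R$ the weak topology generated by the functionals
\[
(p,r)\ \longmapsto\ \alpha r-\int_X\langle c,p\rangle\dd\mu,
\qquad\alpha\in\R,\quad c\text{ a polynomial field.}
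\]
These functionals separate points. They are spanned by a countable family, so the topology is metrizable. By Proposition~\ref{pr_Q}(a), the convex set $Q\times\{D\}$ is compact in it. Consider the convex cone
\[
K=\big\{(\nabla u,r):\ u\in\U,\ r\le R(u)\big\}.
\]

\emph{Step 1: the closure of $K$ meets $Q\times\{D\}$.} Suppose that it does not. By (A2), and because $K$ is a cone containing the origin, there are $\alpha\in\R$ and a polynomial field $c$ such that
\[
\alpha r-\int_X\langle c,p\rangle\dd\mu\ \le\ 0\ <\ \alpha D-\int_X\langle c,q\rangle\dd\mu
\qquad\text{for all }(p,r)\in K,\ q\in Q.
\]
Taking $q=0$ gives $\alpha>0$, so we may assume that $\alpha=1$. The left inequality then says that $c$ is admissible. The right inequality and Proposition~\ref{pr_Q}(b) give $W(c^+)<BD$.

By the Weierstrass theorem, for each $\varepsilon>0$ there is a polynomial field $\tilde c$ with $c_i^+\le\tilde c_i\le c_i^++\varepsilon$ on $X$. It is non-negative and admissible, and $W(\tilde c)\le W(c^+)+I\varepsilon$. For small $\varepsilon$, this contradicts the definition of $D$.

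\emph{Step 2: the auction.} By Step 1 and metrizability, there are $q\in Q$ and $u_n\in\U$ that satisfy \eqref{eq_moments} and $\liminf_nR(u_n)\ge D$. Proposition~\ref{pr_closed} gives $u\in\U$ with $\nabla u=q$ and $R(u)\ge D$. Proposition~\ref{pr_Q}(c) turns $u$ into an auction with revenue at least $BD$.
\end{proof}

\subsection{Attainment of the dual}

\begin{proof}[Proof of Theorem~\ref{th_min}]
By Propositions~\ref{pr_cost} and~\ref{pr_weak}, it suffices to find $\varsigma\in\Cm$ with $W(\varsigma)\le\rev$. The preceding proof provides continuous non-negative admissible fields $c^n$ with $W(c^n)\to\rev$. Define measures on $X$ and on $X^B$ by
\[
\varsigma_i^n=c_i^n\,\mu,\qquad\lambda_i^n=\Big(\max_bc_i^n(x^b)\Big)\,\mu^{\otimes B}.
\]
Their masses are at most $W(c^n)$, and the spaces are compact. Along a subsequence, they therefore converge weakly to measures $\varsigma_i$ and $\lambda_i$. Inequality \eqref{eq_adm_mes} passes to the limit, so $\varsigma\in\Cm$. Also, $\sum_i\lambda_i(X^B)=\rev$.

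Fix $i$. For a measure $\sigma$ on $X$, let $\sigma^{(b)}$ be the product measure on $X^B$ with $\sigma$ as the $b$-th factor and $\mu$ as every other factor. We have $\lambda_i^n\ge(\varsigma_i^n)^{(b)}$. Testing against non-negative continuous functions gives $\lambda_i\ge\varsigma_i^{(b)}$ for each $b$.

Write $\varsigma_i=c_i\,\mu+\varsigma_i^{\sing}$, and let $N$ be a Borel $\mu$-null set carrying $\varsigma_i^{\sing}$. Choose a Borel version of $c_i$ that equals $+\infty$ on $N$ and is finite elsewhere. Partition $X^B$ into the sets $A_b$ of profiles at which $b$ is the smallest index maximizing $c_i(x^b)$. A profile belongs to $A_b$ whenever $x^b$ is its only type in $N$. Hence $(\varsigma_i^{\sing})^{(b)}(A_b)=\varsigma_i^{\sing}(X)$, and
\begin{align*}
\lambda_i(X^B)\ \ge\ \sum_b\varsigma_i^{(b)}(A_b)
&=\sum_b\Big(\varsigma_i^{\sing}(X)+\int_{A_b}c_i(x^b)\dd\mu^{\otimes B}\Big)\\
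&=B\,\varsigma_i^{\sing}(X)+\E\Big[\max_bc_i(\chi_b)\Big].
\end{align*}
Summing over $i$ yields $\rev\ge W(\varsigma)$.
\end{proof}

\section{General majorization}

This appendix is not needed for the auction problem. \citet{KSTZ} also treat probability measures $\eta_i$ on $[0,1]$ with $\eta_i([t,1])>0$ for all $t<1$. They maximize $R(u)$ over $u\in\U$ with $\nabla u\in Q_\eta$. Here $Q_\eta$ is the set of fields $q\ge0$ such that $\int\varphi(q_i)\dd\mu\le\int\varphi\dd\eta_i$ for all $i$ and all lower semicontinuous $\varphi\in\F$. Both duality formulas remain true with this maximum in place of $\rev/B$ and with $\int\varphi_i\dd\eta_i$ in place of $\int_0^1\varphi_i(z^{B-1})\dd z$. Our proof gives this extension with the following changes.

Let $a_i$ and $g_i$ be the quantile functions of $\eta_i$ and of $c_i^+$. The argument around \eqref{eq_Fenchel} uses only that $z\mapsto z^{B-1}$ is non-decreasing with values in $[0,1]$, so it applies to $a_i$. Thus $W(\varsigma)/B$ is replaced by
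\[
H(\varsigma)=\sum_i\Big(\varsigma_i^{\sing}(X)+\int_0^1a_ig_i\dd z\Big).
\]

\emph{Weak duality.} The set $Q_\eta$ consists of maps into $[0,1]^I$, as the choice $\varphi(p)=(p-1)^+$ shows. So \eqref{eq_one_bidder} holds when $\nabla u\in Q_\eta$, after extending $u$ to $\R^I$ as the supremum of its tangent planes. Now apply $c_i\,\partial_iu\le\varphi_i^*(c_i)+\varphi_i(\partial_iu)$ with the minimizing $\varphi_i$ to get $R(u)\le H(\varsigma)$.

\emph{Strong duality.} The set $Q_\eta$ is convex, contains $0$, and is closed in $L^2$ by Fatou's lemma. Hence it has the properties in Proposition~\ref{pr_Q}(a). Since $\mu$ is atomless, there is a uniform random variable $\xi_i$ on $(X,\mu)$ with $c_i^+=g_i(\xi_i)$. The field $q_i=a_i(\xi_i)\mathbf 1_{\{c_i>0\}}$ lies in $Q_\eta$ and satisfies $\int\langle c,q\rangle\dd\mu=H(c^+\mu)$, which replaces Proposition~\ref{pr_Q}(b). The separation argument then produces the optimal $u$ as before.

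\emph{Attainment.} The masses of a minimizing sequence are bounded, because $\int a_ig_i\ge\int a_i\cdot\int g_i$ for non-decreasing functions and $\int a_i>0$. For $0\le s<1$, rearrangement and the outer regularity of $\mu$ give
\[
\varsigma_i^{\sing}(X)+\int_s^1g_i\dd z=\sup\big\{\varsigma_i(A):\ A\text{ open in }X,\ \mu(A)<1-s\big\}.
\]
The right-hand side is weakly lower semicontinuous in $\varsigma_i$. The $i$-th term of $H$ is its integral with respect to the measure on $[0,1)$ whose distribution function agrees with $a_i$ almost everywhere. This is a probability measure, since $a_i(1-)=1$. By Fatou's lemma, a weak limit of the minimizing sequence is optimal.

\end{document}
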